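# A free-boundary problem for vapour bubble growth: Proof of the Plesset–Zwick–Scriven $\sqrt t$-law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radius $R(t)$ of a vapour bubble in a superheated liquid obeys the Rayleigh–Plesset equation, coupled to heat conduction in the liquid. Since the 1950s, formal asymptotics, computations and experiments have indicated that $R(t)$ behaves like $\lambda\sqrt t$. Here $\lambda$ is the constant of the similarity solution obtained by discarding inertia, viscosity and surface tension.

We prove this law for the coupled problem, with temperature-dependent vapour pressure and density and with spherically symmetric data of any size. Every solution with unbounded radius satisfies $R(t)=\lambda\sqrt t+O(1)$, and the error is never $o(1)$. In a viscous liquid, the only other possibilities are collapse in finite time and convergence to the critical radius. For a nucleus starting from rest at the ambient temperature, the critical radius is the exact threshold between collapse and growth.

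**Key words.** Free-boundary problem, vapour bubble, Rayleigh–Plesset equation, large-time behavior, $\sqrt t$-law, critical radius

**AMS subject classifications.** 35R35, 35B40, 76T10, 80A22

## 1. Introduction

### 1.1. Background

A liquid heated above its boiling point turns into vapour through the growth of bubbles. The growth rate of a single bubble is a basic input in the modeling of boiling, flash evaporation and bubble chambers; see the review [13]. Surface tension holds a small bubble back, and the inertia of the liquid then limits its speed. Finally, evaporation cools the bubble wall, and growth is limited by the supply of heat.

Plesset and Zwick [12] and Forster and Zuber [6] predicted in 1954 that the radius grows like $\sqrt t$ in this last stage. Birkhoff, Margulies and Horning [2] and Scriven [15] found the corresponding similarity solution, which is now a standard benchmark for phase-change codes. It starts from radius zero and ignores the momentum balance of the liquid. To our knowledge, it has never been proved that solutions of the coupled problem approach it. We give such a proof here, with the optimal error.

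### 1.2. Basic boiling scenario – a spherical one-phase model

The bubble $\{r<R(t)\}$ contains saturated vapour at a uniform temperature $b(t)$. It is surrounded by an incompressible liquid with absolute temperature $\theta(t,r)$. We take the density and thermal diffusivity of the liquid equal to one. The classical model [12, 14] is the following problem P:

$$\theta_t+\frac{R^2R'}{r^2}\theta_r=\frac1{r^2}(r^2\theta_r)_r\quad\text{for }r>R(t),\tag{1.1}$$

$$\theta(t,R(t))=b(t),\qquad \theta(t,\infty)=\theta_\infty,\tag{1.2}$$

$$R^2\theta_r(t,R(t))=\tfrac13\big(\ell(b)R^3\big)',\tag{1.3}$$

$$RR''+\frac32R'^2+\frac{4\nu R'}{R}+\frac{2\sigma}{R}=p(b)-p_\infty,\tag{1.4}$$

$$R(0)=R_0,\qquad R'(0)=R_1,\qquad\theta(0,\cdot)=\theta_0.\tag{1.5}$$

Here $\nu$ is the viscosity, $\sigma$ the surface tension, $p_\infty$ the ambient pressure and $p(b)$ the vapour pressure. The function $\ell(b)$ is the latent heat per unit volume of vapour, divided by the volumetric heat capacity of the liquid. The boiling temperature $\theta_*$ is defined by $p(\theta_*)=p_\infty$, and superheating means $\theta_\infty>\theta_*$. We put $\ell_*=\ell(\theta_*)$ and introduce the Jakob number $\mathrm{Ja}=(\theta_\infty-\theta_*)/\ell_*$.

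Scriven's solution is obtained by replacing (1.4) with $b=\theta_*$. Its radius is $\lambda\sqrt t$, where

$$\frac{\lambda^2}2S_\lambda(1)=\mathrm{Ja},\qquad S_\lambda(\xi)=\int_\xi^\infty s^{-2}e^{-\lambda^2(s^2+2/s-3)/4}\,ds.\tag{1.6}$$

The substitution $z=\lambda(1-1/s)$ gives

$$\frac{\mathrm{Ja}}\lambda=\frac12\int_0^\lambda\exp\Big(-\frac14\sum_{k\ge2}(k+1)z^k\lambda^{2-k}\Big)dz .$$

The right-hand side increases with $\lambda$ from $0$ to $\sqrt{\pi/12}$. Hence (1.6) has exactly one positive root, and $\lambda/\mathrm{Ja}$ tends to the Plesset–Zwick constant $\sqrt{12/\pi}$ as $\mathrm{Ja}\to\infty$.

The approach to this regime has been studied by thin-layer approximations [12, 14], by interpolation between limiting regimes [11], and numerically [5, 10]. The rigorous results that we know concern gas bubbles. Friedman [7] treated diffusion-controlled dissolution. Biro and Velázquez [3], Lai and Weinstein [9], and Hao, Luo and Yang [8] proved stability of equilibria for bubbles of fixed mass. None of these results answers the following question.

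*Does every growing solution of P follow Scriven's law, and which nuclei grow?*

In Section 2 we show that every solution with unbounded radius satisfies

$$|R(t)-\lambda\sqrt t|\le C\quad\text{for }t\ge0 .$$

In Section 3 we classify the remaining solutions for $\nu>0$ and give an explicit criterion for growth.

The main difficulty is that (1.4) is of second order. The radius need not be monotone, and no comparison principle is available for P. Indeed, a large bubble can oscillate on the time scale $R$, which is much shorter than the thermal time scale $R^2$.

We first bound $R$ from below by pairing a moment identity with an energy inequality, a method used by Aiki and Muntean [1] for carbonation fronts. Lemma 2.5 is a weighted version of their first-moment identity. The sharp law then follows from three estimates. The first is a relative energy estimate in the sense of Dafermos [4]. The second shows that heat conduction damps the oscillations. The third compares the temperature with Scriven's solution run on two auxiliary clocks. From linear parabolic theory we use only Galerkin's method, classical regularity and the maximum principle.

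## 2. Large-time behavior of the bubble radius

As in [12], we fix the domain by a Lagrangian variable. Put

$$m=\frac{r^3-R^3}{3},\qquad V=\frac{R^3}3,\qquad Q=\ell(b)V,\qquad a=r^4=\big(3(m+V)\big)^{4/3}.$$

We keep the letter $\theta$ for the temperature as a function of $(t,m)$. Then (1.1) and (1.3) read $\theta_t=(a\theta_m)_m$ for $m>0$ and $a\theta_m=Q'$ at $m=0$.

Integrals without limits are taken over $m\in(0,\infty)$, and $\|\cdot\|$, $\|\cdot\|_1$ are the norms of $L^2(0,\infty)$ and $L^1(0,\infty)$. We write $z^\pm=\max\{\pm z,0\}$ and

$$X=\{z\in L^2:(1+m)^{2/3}z_m\in L^2\},\qquad P(\theta)=p(\theta)-p_\infty,\qquad \Pi=P(\theta_\infty).$$

Positive constants $c,C$ may depend on the solution but not on time, and $f\asymp g$ means $cg\le f\le Cg$. Since $\int a^{-1}=1/R$, we have

$$R\,z(0)^2\le\int az_m^2\qquad\text{for }z\in X.\tag{2.1}$$

**Definition 2.1.** A pair $\{R,\theta\}$ is a solution of P on $[0,T]$ if the following conditions hold.

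(S1) $R\in C^2([0,T])$, $R>0$, $\theta-\theta_\infty\in L^\infty(0,T;X)\cap H^1(0,T;L^2)$, $\inf\theta>0$, and $b=\theta(\cdot,0)\in H^1(0,T)$.

(S2) For a.e. $t$ and all $\varphi\in X$,
$$\int\theta_t\varphi+Q'\varphi(0)+\int a\theta_m\varphi_m=0 .$$

(S3) Equations (1.4) and (1.5) are satisfied.

By (S1), $\theta$ is bounded and continuous. Testing (S2) with $(\theta-k)^\pm$ for constants $k$ gives the maximum principle: $\theta$ lies between the infimum and the supremum of the values of $\theta_0$ and $b$.

We make the following assumptions throughout.

(A1) $\ell\in C^2(0,\infty)$, $\ell>0$, $\ell'>0$, $\ell(\theta)\le C(1+\theta)$, and $\ell(\theta)\to\infty$ as $\theta\to\infty$.

(A2) $p\in C^1(0,\infty)$, $p(0+)=0$, and $p'(\theta)\asymp\ell(\theta)/\theta$.

(A3) $\sigma>0$, $\nu\ge0$, and $0<p_\infty<p(\theta_\infty)$.

(A4) $R_0>0$, $R_1\in\mathbb R$, $\theta_0-\theta_\infty\in X\cap L^1$, and $\inf\theta_0>0$.

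Assumption (A2) is the Clausius–Clapeyron relation up to a bounded factor. Any smooth positive functions $p,\ell$ with positive derivatives on a compact temperature range can be extended so as to satisfy (A1) and (A2).

To write Scriven's solution in the new variable, let $R_*=\lambda\sqrt t$, $V_*=R_*^3/3$, $Q_*=\ell_*V_*$, $a_*=(3(m+V_*))^{4/3}$, and

$$\Theta(t,m)=\theta_\infty-(\theta_\infty-\theta_*)\frac{S_\lambda(\xi)}{S_\lambda(1)},\qquad \xi=\Big(1+\frac m{V_*}\Big)^{1/3}.$$

Differentiation and (1.6) give

$$\Theta_t=(a_*\Theta_m)_m,\qquad\Theta(t,0)=\theta_*,\qquad a_*\Theta_m=Q_*'\,e^{-\lambda^2(\xi^2+2/\xi-3)/4}\in(0,Q_*'].\tag{2.2}$$

**Theorem 2.2.** *P has a unique solution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $R(t)\to0$ as $t\to T_{\max}$.*

Our main result is the following.

**Theorem 2.3.** *If $R$ is unbounded, then $T_{\max}=\infty$ and, for $t\ge1$,*

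$$|R(t)-\lambda\sqrt t|\le C,\qquad |R'(t)|+|b(t)-\theta_*|\le \frac C{\sqrt t},\qquad\|\theta(t)-\Theta(t)\|^2\le C\sqrt t .$$

*Moreover, $R(t)-\lambda\sqrt t$ does not tend to zero.*

For comparison, $\|\Theta(t)-\theta_\infty\|^2$ is a constant multiple of $t^{3/2}$.

We begin with two lemmas that hold for every solution. Define

$$\psi(\theta)=\int_{\theta_\infty}^\theta\frac{p'}{\ell},\qquad\Psi(\theta)=\int_{\theta_\infty}^\theta\psi,\qquad G(\theta)=\int_{\theta_\infty}^\theta\psi\ell'=\psi(\theta)\ell(\theta)-P(\theta)+\Pi .$$

The functions $\Psi$ and $G$ are nonnegative, and $G(\infty)=\infty$. For $\theta<1$,
$$\tfrac12\ell(\theta)|\log\theta|\le\int_\theta^{\sqrt\theta}\frac{\ell(s)}s\,ds\le Cp(\sqrt\theta).$$
Since $\psi'\asymp1/\theta$, it follows that $\ell(0+)=0$ and $G(0+)=\Pi+p_\infty$. Put

$$K=\tfrac12R^3R'^2,\qquad E=K+\sigma R^2-\Pi V+VG(b)+\int\Psi(\theta),\qquad D=\int a\psi'(\theta)\theta_m^2 .$$

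**Lemma 2.4.** *We have*

$$E'=-4\nu RR'^2-D,\tag{2.3}$$

$$(V'+4\nu R)'=RP(b)-2\sigma+\tfrac12RR'^2.\tag{2.4}$$

*For each $\varepsilon>0$ there is $C_\varepsilon\ge1$ such that*

$$R\,|P(b)-\Pi|\le\varepsilon R+C_\varepsilon D,\tag{2.5}$$

*and $W_\varepsilon=V'+4\nu R-C_\varepsilon E$ satisfies*

$$W_\varepsilon'\ge(\Pi-\varepsilon)R-2\sigma,\qquad W_\varepsilon\le C(1+R^3).\tag{2.6}$$

*Proof.* Multiplying (1.4) by $V'=R^2R'$ gives

$$(K+\sigma R^2)'+4\nu RR'^2=P(b)V'.\tag{2.7}$$

Since $G'=\psi\ell'$, we have $(VG(b))'=\psi(b)Q'-(P(b)-\Pi)V'$. Taking $\varphi=\psi(\theta)$ in (S2) gives $(\int\Psi(\theta))'+\psi(b)Q'+D=0$. These three identities yield (2.3). Multiplying (1.4) by $R$ gives (2.4).

Let $d=|\sqrt b-\sqrt{\theta_\infty}|$. By (A1) and (A2), $|P(b)-\Pi|\le C(d+d^2)$. By (2.1) applied to $\sqrt\theta-\sqrt{\theta_\infty}$, we have $D\ge cRd^2$. This proves (2.5), and the first inequality in (2.6) follows from (2.3)–(2.5). The second follows from $V'\le K+R/2$ and $-E\le\Pi V-K$. ∎

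In particular,

$$K+VG(b)\le E(0)+\Pi V,\tag{2.8}$$

so $R'$ is bounded on every set of times on which $R$ is bounded away from zero.

Fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_\mu=\chi(m/\mu)$. By (S2),

$$\Big(Q+\int(\theta-\theta_\infty)\chi_\mu\Big)'=\int(\theta-\theta_\infty)(a\chi_\mu')',\qquad|(a\chi_\mu')'|\le C\frac{(V+\mu)^{4/3}}{\mu^2}\mathbf 1_{[\mu,2\mu]}.\tag{2.9}$$

**Lemma 2.5.** *Let $w\in L^\infty(t_0,t;X)\cap H^1(t_0,t;L^2)$ solve $w_t=(aw_m)_m$, with $w(t_0)\in L^1$. Let $M$ be a nondecreasing $C^1$ function of time with $0<M\le V/2$, and put $\zeta=1-(1+m/M)^{-1/3}$. Then*

$$\int w^+(t)\zeta(t)+\frac13\int_{t_0}^tM^{-2/3}\int_0^Mw^+\,dm\,ds\le\|w(t_0)\|_1+\int_{t_0}^t\frac{R^4}{3M}\,w^+(s,0)\,ds .$$

*Proof.* We have $\zeta(\cdot,0)=0$, $\zeta_t\le0$, and

$$a\zeta_m=(3M)^{1/3}\Big(\frac{m+V}{m+M}\Big)^{4/3}.$$

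Thus $a\zeta_m=R^4/(3M)$ at $m=0$. Also $(a\zeta_m)_m\le0$ everywhere, and $(a\zeta_m)_m\le-\frac13M^{-2/3}$ for $m\le M$.

Let $F$ be smooth and convex, with $F=0$ on $(-\infty,0]$, $F'\le1$ and $F''$ bounded. Testing the equation with $F'(w)\zeta\chi_\mu$ gives

$$\Big(\int F(w)\zeta\chi_\mu\Big)'\le\frac{R^4}{3M}F(w(\cdot,0))+\int F(w)\big(a(\zeta\chi_\mu)_m\big)_m .$$

In the last integral, the coefficients containing derivatives of $\chi_\mu$ are $O(\mu^{-2/3})$ and supported in $[\mu,2\mu]$. They contribute $O(\mu^{-1/6}\|w\|)$. Integrate in time, let $\mu\to\infty$, and then let $F(w)$ increase to $w^+$. ∎

Applying the lemma to $\pm(\theta-\theta_\infty)$ with a small constant $M$ shows that $\theta(t)-\theta_\infty\in L^1$. Letting $\mu\to\infty$ in (2.9), we obtain the heat balance

$$Q(t)+\int(\theta(t)-\theta_\infty)=c_0\tag{2.10}$$

for some real constant $c_0$.

### 2.1. Proof of Theorem 2.2

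*A linear problem.* Let $R\in C^1([0,T])$ and $\gamma\in H^1(0,T)$ be given positive functions, and let $f\in L^2(0,T)$. Replace $Q'$ in (S2) by $\gamma b'+f$. Galerkin approximations in $X$ satisfy

$$\|\theta_t\|^2+\gamma b'^2+\frac12\Big(\int a\theta_m^2\Big)'=\frac12\int a_t\theta_m^2-fb' .$$

Since $|a_t|\le Ca$, the linear problem has a solution with

$$\sup_{[0,T]}\|\theta-\theta_\infty\|_X^2+\int_0^T(\|\theta_t\|^2+b'^2)\,dt\le C\Big(\|\theta_0-\theta_\infty\|_X^2+\int_0^Tf^2dt\Big).\tag{2.11}$$

Here $C$ depends only on upper bounds for $T,R,1/R,|R'|$ and $1/\gamma$. Testing the difference of two solutions with itself gives uniqueness.

*Local solvability.* Let $b_0=\theta_0(0)$. Take $\tilde b\in H^1(0,T)$ with $\tilde b(0)=b_0$ and $|\tilde b-b_0|\le b_0/2$, and solve (1.4) with $\tilde b$ in place of $b$. For small $T$, the functions $R,1/R,R'$ are bounded independently of $\tilde b$, and the map $\tilde b\mapsto R$ is Lipschitz from $C([0,T])$ to $C^1([0,T])$. Now solve the linear problem with $\gamma=V\ell'(\tilde b)$ and $f=V'\ell(\tilde b)$.

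By (2.11), $\|b'\|_{L^2(0,T)}\le\Lambda$ with $\Lambda$ independent of $\tilde b$ and $T$. If $\Lambda\sqrt T\le b_0/2$, the map $\tilde b\mapsto b$ therefore preserves the set of admissible $\tilde b$ with $\|\tilde b'\|_{L^2(0,T)}\le\Lambda$. This set is closed in $C([0,T])$. For two of its elements at distance $d$, the difference $z=\theta_1-\theta_2$ satisfies

$$\big(\|z\|^2+\gamma_1z(\cdot,0)^2\big)'\le|\gamma_1'|\,z(\cdot,0)^2+Cd^2+Cd\,(1+|b_2'|)\,|z(\cdot,0)| .$$

Since $\gamma_1'$ and $b_2'$ are bounded in $L^2(0,T)$, we get $\sup|z(\cdot,0)|\le C\sqrt T\,d$ for small $T$. The map is thus a contraction. Its fixed point solves P, with $\inf\theta>0$ by the maximum principle. The same inequality proves uniqueness. The existence time depends only on bounds for $R_0,1/R_0,|R_1|,1/b_0$ and $\|\theta_0-\theta_\infty\|_X$.

*Continuation.* Let $T_{\max}<\infty$. By (2.8), $R$ and $K$ are bounded, so $R^{5/2}$ is Lipschitz and $R$ has a limit at $T_{\max}$. Suppose that this limit is positive. Then (2.8) bounds $|R'|$ and bounds $b$ from above.

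To bound $b$ from below, define $k(t)>0$ by
$$\ell(k(t))=\ell\big(\tfrac12\inf\theta_0\big)\exp\big(-t\sup|V'/V|\big).$$
Then $k'\le0$ and $(\ell(k)V)'\le0$. On compact subintervals of $[0,T_{\max})$ we therefore have $Q'\le\gamma(b-k)'+C|b-k|$, where $\gamma=V\ell'(b)$. Taking $\varphi=\min\{\theta-k,0\}$ in (S2) gives

$$\big(\|\varphi\|^2+\gamma\varphi(\cdot,0)^2\big)'\le(C+|\gamma'|)\,\varphi(\cdot,0)^2 .$$

By Gronwall's lemma, $\theta\ge k(t)\ge k(T_{\max})>0$. Now (2.11) bounds $\theta-\theta_\infty$ in $X$, so the solution extends beyond $T_{\max}$. This is a contradiction. ∎

### 2.2. The order of growth

For the rest of Section 2 we assume that $R$ is unbounded. Then $T_{\max}=\infty$ by Theorem 2.2.

**Lemma 2.6.** *The derivative $R'$ is bounded, $\theta$ takes its values in a compact interval $I\subset(0,\infty)$, and $R(t)\asymp\sqrt t$ for $t\ge1$.*

*Proof.* Let $W=W_{\Pi/2}$. By (2.6), there is $W_1>0$ such that

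$$W\ge W_1\quad\Longrightarrow\quad R^3\ge cW\quad\text{and}\quad W'\ge cW^{1/3}.$$

For large $\rho$, let $t_2$ be the first time at which $R=2\rho$, and let $t_1$ be the last earlier time at which $R=\rho$. Then $R'(t_1)\ge0$, so $W(t_1)\ge-C$ by (2.3). By (2.8), $t_2-t_1\ge c\rho$. Hence (2.6) gives $W(t_2)\ge c\rho^2-C$, which exceeds $W_1$ if $\rho$ is large. From then on $W^{2/3}$ grows at least linearly. This proves $R\ge c\sqrt t$, and $R'$ is bounded by (2.8).

For large $t$, (2.8) now gives $G(b)\le\Pi+p_\infty/2$. Since $G(0+)=\Pi+p_\infty$ and $G(\infty)=\infty$, this confines $b$ to a compact subset of $(0,\infty)$. The maximum principle does the same for $\theta$.

Consequently $Q\asymp V$. Moreover, if $V\le\bar V$ on an interval $[t',t'']$, then (2.9) gives

$$|Q(t'')-Q(t')|\le C\mu+C(t''-t')\frac{(\bar V+\mu)^{4/3}}\mu\qquad\text{for every }\mu>0.\tag{2.12}$$

Take $\bar V=\max_{[0,t]}V$ and $\mu=\varepsilon\bar V$. Then $c\bar V\le Q(0)+C\varepsilon\bar V+C_\varepsilon t\bar V^{1/3}$. Choosing $\varepsilon$ small gives $\bar V\le Ct^{3/2}$ for $t\ge1$. ∎

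### 2.3. Three estimates for the deviation from Scriven's solution

Enlarge $I$ so that it contains $\theta_*$. For $t\ge1$ put

$$y=\theta-\Theta,\qquad\beta=b-\theta_*=y(\cdot,0),\qquad e=\frac R{R_*}-1,\qquad q=\frac Q{Q_*}-1 .$$

By Lemma 2.6, these functions are bounded, and

$$|e|\le C(|\beta|+|q|),\qquad a\asymp a_*,\qquad|a-a_*|\le C|e|\,a_* .$$

Subtracting the equations for $\theta$ and $\Theta$ gives, for $\varphi\in X$,

$$\int y_t\varphi+(Q-Q_*)'\varphi(0)+\int j\varphi_m=0,\qquad j=ay_m+(a-a_*)\Theta_m.\tag{2.13}$$

By (2.2), $\int a_*\Theta_m^2\le Q_*'(\theta_\infty-\theta_*)\le C\sqrt t$. Therefore

$$\int\frac{j^2}a\le C\mathcal D,\qquad\text{where }\ \mathcal D=\int ay_m^2+\sqrt t\,e^2 .$$

With $Y=\frac25R^{5/2}$, equation (1.4) becomes

$$g:=R^{1/2}P(b)=Y''+8\nu(R^{1/2})'+2\sigma R^{-1/2},\qquad K=\tfrac12Y'^2.\tag{2.14}$$

Fix $T\ge1$ and define the finite quantities

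$$\Omega=\sup_{1\le t\le T}\sqrt t\,|q(t)|,\qquad B^2=\sup_{1\le t\le T}\frac1{\sqrt t}\int_1^t\sqrt s\,\beta^2ds,\qquad A=1+\Omega+B .$$

Then

$$\int_1^t\sqrt s\,(\beta^2+e^2)\,ds\le CA^2\sqrt t\qquad\text{for }1\le t\le T.\tag{2.15}$$

We shall bound $A$ independently of $T$. No constant below depends on $T$.

**Lemma 2.7.** *For $1\le t\le T$,*

$$K+t^{3/2}\beta^2+\|y\|^2+\int_1^t\mathcal D\,ds\le CA^2\sqrt t .$$

*Proof.* Choose $\Phi\in C^2(\mathbb R)$ with $\Phi(0)=\Phi'(0)=0$ and $\Phi''\asymp1$, such that $\Phi''(z)=\psi'(\theta_*+z)$ whenever $\theta_*+z\in I$. Then $\Phi'(\beta)=\psi(b)-\psi(\theta_*)$. Put

$$H(b)=\int_{\theta_*}^b\big(\psi-\psi(\theta_*)\big)\ell'=\Phi'(\beta)\ell(b)-P(b),\qquad N=K+VH(b)+\int\Phi(y).$$

We have $H(b)\asymp\beta^2$ and $(VH(b))'=\Phi'(\beta)Q'-P(b)V'$. Add this identity, (2.7), and (2.13) with $\varphi=\Phi'(y)$. The terms containing $Q'$ and $V'$ cancel, leaving

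$$N'+4\nu RR'^2+\int\Phi''(y)y_mj=\Phi'(\beta)Q_*'-(\sigma R^2)' .$$

The integral on the left is at least $c\mathcal D-C\sqrt t\,e^2$. On the right we use $\ell_*\Phi'(\beta)=P(b)+O(\beta^2)$ and $V_*'=\lambda^2R_*/2$ to get

$$\Phi'(\beta)Q_*'=\frac{\lambda^2}2R_*^{1/2}g+O\big(\sqrt t\,(\beta^2+e^2)\big).$$

We insert (2.14) and integrate in time. Since $Y\le Ct^{5/4}$ and $R\le C\sqrt t$, integration by parts gives

$$\int_1^ts^{1/4}Y''ds=t^{1/4}Y'(t)+O(\sqrt t),\qquad\int_1^ts^{1/4}(R^{1/2})'ds=O(\sqrt t).$$

The capillary term is $\sigma\lambda^2(R_*/R)^{1/2}=(\sigma R_*^2)'+O(|e|)$. Using (2.15) and $|R^2-R_*^2|\le Ct|e|$, we arrive at

$$N(t)+c\int_1^t\mathcal D\,ds\le CA^2\sqrt t+Ct^{1/4}|Y'(t)|+Ct|e(t)|+C\int_1^t|e|\,ds .$$

The last term is at most $CA^2\sqrt t$, by (2.15) and $|e|\le\sqrt s\,e^2+1/\sqrt s$. For the other two, Young's inequality gives

$$t^{1/4}|Y'|+t|e|\le\varepsilon(K+t^{3/2}\beta^2)+C_\varepsilon\sqrt t+C\Omega\sqrt t .$$

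For small $\varepsilon$, the first term on the right is absorbed by $N$. ∎

The next lemma expresses the damping of oscillations. The momentum equation excludes slow variations of $\beta$, and fast variations are controlled by the thermal dissipation.

**Lemma 2.8.** *For every $\varepsilon>0$ we have $B\le\varepsilon A+C_\varepsilon$.*

*Proof.* Let $256\le t\le T$, and put $J=[t/2,t]$, $\tau=t^{3/4}\le t/4$ and $\mu=t^{11/8}$. Fix a nonnegative $\eta\in C_c^\infty(0,1)$ with integral one, and define

$$\bar y(s)=\frac1\mu\int\eta(m/\mu)\,y(s,m)\,dm .$$

For $s\in[t/4,t]$ and $m\le\mu$ we have $a\asymp t^2$. The Cauchy–Schwarz inequality and (2.13) therefore give

$$|\beta-\bar y|^2\le C\mu t^{-2}\mathcal D=Ct^{-5/8}\mathcal D,\qquad\tau^2|\bar y'|^2\le C\tau^2\mu^{-3}t^2\mathcal D=Ct^{-5/8}\mathcal D .$$

Write $\delta_hf(s)=f(s)-f(s-h)$ for $0\le h\le\tau$. By Lemma 2.7,

$$\int_J|\delta_h\beta|^2ds\le Ct^{-5/8}\int_{t/4}^t\mathcal D\,ds\le CA^2t^{-1/8}.$$

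By (2.12), $|\delta_hQ|\le Ct^{11/8}$ on $J$. Now $g=(3Q)^{1/6}\ell(b)^{-1/6}P(b)$ and $Q\asymp t^{3/2}$. Hence $g$ has the sign of $\beta$, and on $J$

$$|g|\asymp t^{1/4}|\beta|,\qquad|\delta_hg|\le Ct^{1/4}\big(|\delta_h\beta|+t^{-1/8}|\beta|\big).$$

Also $\int_J\beta^2ds\le CA^2$. The average $\bar g(s)=\int_0^1\eta(z)g(s-\tau z)\,dz$ thus satisfies

$$t^{-1/2}\int_J|g-\bar g|^2ds\le CA^2t^{-1/8}.\tag{2.16}$$

We estimate $\bar g$ from (2.14). After two integrations by parts, the average of $Y''$ is at most $C\tau^{-2}t^{5/4}=Ct^{-1/4}$ in absolute value. The other two terms are $O(t^{-1/4})$ because $R'$ is bounded. So $|\bar g|\le Ct^{-1/4}$ on $J$, and

$$\int_J\beta^2ds\le Ct^{-1/2}\int_Jg^2ds\le C+CA^2t^{-1/8}.$$

Summation over dyadic intervals gives

$$\frac1{\sqrt t}\int_1^t\sqrt s\,\beta^2ds\le C+CA^2t^{-1/8}\qquad\text{for }1\le t\le T .$$

Choose $t_\varepsilon$ so that $Ct_\varepsilon^{-1/8}\le\varepsilon^2$. For $t\ge t_\varepsilon$ the left-hand side is at most $C+\varepsilon^2A^2$. For $t\le t_\varepsilon$ it is at most $C_\varepsilon$, since $\beta$ is bounded. ∎

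**Lemma 2.9.** *For every $\varepsilon>0$ we have $\Omega\le\varepsilon A+C_\varepsilon(1+B)$.*

*Proof. Step 1: removing the boundary error.* With the coefficient $a$ of the given solution, let $v$ solve the linear problem

$$v_t=(av_m)_m\ \ (t>1),\qquad v(t,0)=\theta_*,\qquad v(1,\cdot)=\Theta(1,\cdot).$$

In the variable $r-R(t)$, this equation is uniformly parabolic with bounded Lipschitz coefficients, and $\Theta(1)-\theta_\infty$ has Gaussian decay. Thus $v$ is classical for $t>1$ up to the boundary, and $v-\theta_\infty$ and $v_m$ decay rapidly at infinity. Galerkin's method shows that $v-\theta_\infty$ belongs to the class in Lemma 2.5.

Put $w=\theta-v$, so that $w(\cdot,0)=\beta$. Apply Lemma 2.5 to $\pm w$ with $M=c_1t^{3/2}$, where $c_1>0$ is so small that $M\le V/2$. We have $R^4/M\le C\sqrt t$ and $\int_1^t\sqrt s\,|\beta|\,ds\le CBt$. Since $\zeta\ge c$ for $m\ge M$, we obtain

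$$\int|w(t)|\zeta(t)+\int_1^t\frac{\|w(s)\|_1}s\,ds\le C(1+B)t\qquad\text{for }1\le t\le T.\tag{2.17}$$

Set $\omega(t)=|\beta(t)|+t^{-3/2}(1+\|w(t)\|_1)$. Dyadic summation, using (2.17) and the definition of $B$, gives

$$\int_1^t\omega\,ds\le C(1+B)\sqrt t.\tag{2.18}$$

*Step 2: two clocks.* Let

$$Z(t,m)=\int_m^\infty(\theta_\infty-v),\qquad Z_*(t,m)=\int_m^\infty(\theta_\infty-\Theta).$$

Then $Z_t=aZ_{mm}$ and $\partial_tZ_*=a_*\partial_m^2Z_*$. Both functions have $m$-derivative $\theta_*-\theta_\infty$ at $m=0$. By (2.2) and scaling,

$$\partial_m^2Z_*>0,\qquad0<\partial_tZ_*\le C\sqrt t,\qquad Z_*(t,0)=Q_*(t).$$

Define $s_\pm(t)$ by $s_\pm(1)=1$ and

$$s_+'=\max\Big\{1,\frac{V(t)}{V_*(s_+)}\Big\}^{4/3},\qquad s_-'=\min\Big\{1,\frac{V(t)}{V_*(s_-)}\Big\}^{4/3}.$$

Then $1\le s_-\le t\le s_+$, and therefore

$$|s_\pm'-1|\le C|e|,\qquad s_+\le Ct.\tag{2.19}$$

For any $s$, the quotient $(m+V(t))/(m+V_*(s))$ lies between $1$ and $V(t)/V_*(s)$. Hence

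$$s_-'\,a_*(s_-,m)\le a(t,m)\le s_+'\,a_*(s_+,m).$$

Since $Z_*$ is convex in $m$, the functions $Z_*(s_-(t),m)$ and $Z_*(s_+(t),m)$ are a subsolution and a supersolution of the equation for $Z$. They have the same initial and Neumann data as $Z$. All three functions vanish as $m\to\infty$, locally uniformly in time. The maximum principle and Hopf's lemma give

$$Z_*(s_-(t),m)\le Z(t,m)\le Z_*(s_+(t),m).\tag{2.20}$$

The heat balance (2.10) reads

$$\ell(b)V=c_0+Z(t,0)-\int w.\tag{2.21}$$

Thus $|\ell_*V-Z(t,0)|\le Ct^{3/2}\omega$. Together with (2.20) at $m=0$, this yields

$$V_*(s_-)-Ct^{3/2}\omega\le V\le V_*(s_+)+Ct^{3/2}\omega .$$

Since $V\asymp t^{3/2}$ and $c\,t^{3/2}\le V_*(s_+)$, the equations for the clocks give $|s_\pm'-1|\le C\omega$. By (2.18), $|s_\pm-t|\le C(1+B)\sqrt t$. Returning to (2.20), we conclude that

$$|Z(t,m)-Z_*(t,m)|\le C(1+B)t\qquad\text{for }m\ge0,\ 1\le t\le T.\tag{2.22}$$

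*Step 3: the bound for $q$.* Let $0<\kappa<1$ and $m_0=\kappa M(t)$. By (2.10),

$$Q-Q_*=c_0-\int y=c_0-\int_0^{m_0}y-\int_{m_0}^\infty w+(Z-Z_*)(t,m_0).$$

By Lemma 2.7, the integral of $y$ over $(0,m_0)$ is at most $m_0^{1/2}\|y\|\le C\kappa^{1/2}At$ in absolute value. Since $\zeta\ge c\kappa$ for $m\ge m_0$, (2.17) bounds the integral of $w$ by $C\kappa^{-1}(1+B)t$. The last term is covered by (2.22). As $Q_*\asymp t^{3/2}$, we obtain

$$\Omega\le C\kappa^{1/2}A+C\kappa^{-1}(1+B).$$

Taking $\kappa$ small proves the lemma. ∎

### 2.4. Proof of Theorem 2.3

Lemma 2.9 with $\varepsilon=1/4$ gives $A\le A/4+C(1+B)$. Lemma 2.8, with a sufficiently small $\varepsilon$, then gives $A\le A/2+C$. So $A$ is bounded independently of $T$.

By Lemma 2.7, we have $|R'|+|\beta|\le C/\sqrt t$ and $\|y\|^2\le C\sqrt t$ for all $t\ge1$. Since also $|q|\le C/\sqrt t$, we get $|e|\le C/\sqrt t$. This says that $|R-\lambda\sqrt t|\le C$.

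It remains to prove the last assertion. Suppose that $R-R_*\to0$, so that $e=o(t^{-1/2})$. By (2.19) and (2.20), $Z(t,0)=Q_*+o(t)=\ell_*V+o(t)$. Hence (2.21) gives

$$(\ell(b)-\ell_*)V+\int w=o(t).\tag{2.23}$$

We use the notation of Lemma 2.8. Since $Y-\frac25R_*^{5/2}=O(t^{3/4})$, the average of $Y''$ is now $O(t^{-3/4})$. So is the viscous term in (2.14), because $R'=O(t^{-1/2})$. The capillary term therefore dominates, and $\bar g\ge ct^{-1/4}$ on $J$ for large $t$. By (2.16), $\int_J|g-\bar g|\,ds=o(t^{3/4})$. Consequently,

$$\int_J\beta^+ds\ge c\sqrt t,\qquad\int_J\beta^-ds=o(\sqrt t).$$

The second relation gives $\int_1^t\sqrt s\,\beta^-ds=o(t)$. Lemma 2.5, applied to $-w$, then shows that $\int_J\|w^-\|_1\,ds=o(t^2)$. Since $\ell'\asymp1$ on $I$, the integral over $J$ of the left-hand side of (2.23) is at least $ct^2-o(t^2)$. The integral of the right-hand side is $o(t^2)$. This contradiction completes the proof. ∎

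## 3. Growth or collapse of a nucleus – The critical radius

We now determine when Theorem 2.3 applies. The critical radius is $R_c=2\sigma/\Pi$, and $\{R_c,\theta_\infty\}$ is a stationary solution of P. The function $\sigma R^2-\Pi R^3/3$ has its unique maximum on $(0,\infty)$ at $R_c$. Its value there, $E_c=\sigma R_c^2/3$, is the classical nucleation barrier.

**Theorem 3.1.** *Assume (A1)–(A4).*

*(i) If $E(0)<E_c$ and $R_0>R_c$, then $T_{\max}=\infty$ and $R(t)=\lambda\sqrt t+O(1)$.*

*(ii) If $\nu>0$, then exactly one of the following occurs:*

- *$T_{\max}<\infty$ and $R(t)\to0$ as $t\to T_{\max}$;*
- *$T_{\max}=\infty$ and $R(t)\to R_c$;*
- *$T_{\max}=\infty$ and $R(t)=\lambda\sqrt t+O(1)$.*

*(iii) If $\nu>0$, $E(0)<E_c$ and $R_0<R_c$, then the bubble collapses in finite time.*

*In particular, let $\nu>0$, $R_1=0$ and $\theta_0\equiv\theta_\infty$. Then the bubble collapses in finite time if $R_0<R_c$, and it obeys the $\sqrt t$-law if $R_0>R_c$.*

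*Proof.* By (2.3), $\sigma R^2-\Pi R^3/3\le E(0)$. If $E(0)<E_c$, there is thus a $\delta>0$ such that

$$|R(t)-R_c|\ge\delta\qquad\text{for }0\le t<T_{\max}.\tag{3.1}$$

In case (i), we get $R\ge R_c+\delta$, so $T_{\max}=\infty$ by Theorem 2.2. For small $\varepsilon$, (2.6) gives
$$W_\varepsilon'\ge(\Pi-\varepsilon)(R_c+\delta)-2\sigma>0 .$$
Hence $W_\varepsilon\to\infty$. By (2.6) again, $R\to\infty$, and Theorem 2.3 applies.

For (ii), Theorems 2.2 and 2.3 leave only the case of a global solution with bounded radius. Then $E$ is bounded below. Since $\nu>0$, (2.3) gives

$$\int_0^\infty(RR'^2+D)\,dt<\infty .$$

Let $t_n\to\infty$ with $R(t_n)\to\rho\ge0$, and translate the intervals $(t_n,t_n+1)$ to $(0,1)$. The translates of $(R^{3/2})'$ and $V'$ tend to zero in $L^2(0,1)$, so those of $R$ tend uniformly to $\rho$. The translates of $RR'^2$ tend to zero in $L^1(0,1)$. So do those of $R(P(b)-\Pi)$, by (2.5), since $\varepsilon$ is arbitrary. Passing to the limit in (2.4) in the sense of distributions gives $0=\Pi\rho-2\sigma$. Thus $R_c$ is the only limit point of $R$, which proves (ii).

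In case (iii), (3.1) gives $R\le R_c-\delta$. This excludes the last two alternatives in (ii).

Finally, if $R_1=0$ and $\theta_0\equiv\theta_\infty$, then $E(0)=\sigma R_0^2-\Pi R_0^3/3$. This is less than $E_c$ whenever $R_0\ne R_c$, so (i) and (iii) apply. ∎

## A comment for applications

The growth constant $\lambda$ depends only on the Jakob number. Inertia, viscosity, surface tension and the initial state change the radius by a bounded amount. That bound depends on the data, however, and the theorems do not say how long the inertial stage lasts. They also concern the spherical model P, which leaves out buoyancy, walls, neighboring bubbles and shape instabilities. In experiments, the law can be expected only after the inertial stage and before these effects become significant.
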